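# TORSORS AND THE PETERSON–KAC THEOREM FOR EXTENDED AFFINE LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

*We determine the extended affine Lie algebras in which all maximal abelian diagonalizable subalgebras are conjugate.*

We work over an algebraically closed field $k$ of characteristic zero.

Call a subalgebra of a Lie algebra an *AD* if it is abelian and each of its elements is ad-diagonalizable over $k$. A maximal AD is a *MAD*. All MADs are conjugate in a finite dimensional simple Lie algebra $\mathfrak g$ (Chevalley), and in an affine Kac–Moody algebra (Peterson and Kac [PK]). Pianzola [Pzl] proved the same for $\mathfrak g\otimes k[t_1^{\pm1},\dots,t_n^{\pm1}]$ by translating the problem into one about locally trivial torsors.

The higher nullity counterparts of the affine algebras are the extended affine Lie algebras, or EALAs. An EALA $(E,H)$ is built from its centreless core $L$ by adjoining a centre and derivations. The algebras of [Pzl] are the untwisted examples of $L$. It is known that Cartan subalgebras belonging to two EALA structures on $E$ are conjugate [CNPY], [CNP]. The Peterson–Kac theorem is stronger, since it assumes nothing about the MAD. Yahorau [Yhr] showed by an example of nullity two that this stronger statement can fail. Our purpose is to find exactly when it holds.

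The algebra $L$ is graded by a finite root system, the grading being the weight decomposition for an AD $\mathfrak h$. Let $L_0$ be the centralizer of $\mathfrak h$ in $L$. One says that $L$ is *fgc* if it is finitely generated over its centroid. In $E$, "conjugate" means conjugate under $\operatorname{Aut}_k(E)$.

**Theorem 1.** *Let $(E,H)$ be an EALA of any nullity, with centreless core $L$.*

(i) *Assume that $L$ is fgc. Every AD of $E$ has dimension at most $\dim H$, and those of dimension $\dim H$ are conjugate to $H$.*

(ii) *With no assumption on $L$, the following are equivalent.*

  (a) *All MADs of $E$ are conjugate.*

  (b) *$L_0$ is abelian.*

A MAD of $E$ may contain derivations, and these move the base $\operatorname{Spec}R$ over which the torsors of [Pzl] live. We restrict to a slice transversal to this motion. There we find an invariant Borel subalgebra by taking leading terms, and from it a regular element (Proposition 9). The resulting automorphism of $L$ lifts to $E$ because a certain 3-form is exact (Proposition 7). For the converse we locate a quantum torus inside $L_0$ and twist by a non-free module over it (Proposition 12). We close with an example of type $E_8$.

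**2 Remarks.**

(i) Condition (b) holds for $L=\mathfrak g\otimes k[t_1^{\pm1},\dots,t_n^{\pm1}]$ and for its twists by diagram automorphisms. Thus the Peterson–Kac theorem extends to all toroidal EALAs, whatever their derivations and affine cocycle.

(ii) Part (i) characterizes $H$ by its dimension alone. Applied to two EALA structures on $E$, it gives back the main theorem of [CNPY]. Like that theorem, it rests on [CGP].

(iii) The module in Lemma 10 is of a kind going back to Ojanguren–Sridharan, Stafford and Artamonov. Its quaternionic case underlies the Margaux algebra of [GP1] and the counterexamples of [CGP] and [Yhr]. The link between anisotropy and non-trivial locally trivial torsors goes back to Raghunathan [Rgn]. The 3-form in Proposition 7 is the Wess–Zumino term, and the computation there is modelled on gauge transformations of Courant algebroids.

(iv) We do not classify the MADs when (b) fails, and we do not prove (i) for non-fgc cores.

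**3 Notation and conventions.**

We use Neher's description of EALAs ([Nhr], see also [CNPY]). The algebra $L=\bigoplus L^\lambda_\alpha$ is a centreless Lie torus. The index $\lambda$ runs through $\Lambda\simeq\mathbb Z^n$, the index $\alpha$ through the weights of $\mathfrak h$, and $\mathfrak h=L_0^0$. It has a non-degenerate graded invariant form $(\,|\,)$. Its centroid is $R=k[\Xi]=\bigoplus_{\mu\in\Xi}kt^\mu$ for a subgroup $\Xi\subset\Lambda$. Let $\mathcal D=\operatorname{Hom}(\Lambda,k)$ act on $L$ by degree derivations. Then
$$E=L\oplus C\oplus D,\qquad H=\mathfrak h\oplus C^0\oplus D^0 .$$
Here $D$ is a graded subalgebra of $\bigoplus_\mu t^\mu\{\theta\in\mathcal D:\theta(\mu)=0\}$ such that $D^0$ separates the points of $\Lambda$, and $C$ is its graded dual.

The subspace $C$ is an abelian ideal which commutes with $L$, and on which $D$ acts by the coadjoint action. We have $E/C=L\rtimes D\subset\operatorname{Der}_k(L)$, and $[D,D]\subset C\oplus D$. The form
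$$(l+c+d\,|\,l'+c'+d')=(l|l')+c(d')+c'(d)$$
is invariant and non-degenerate. Every automorphism of $E$ preserves the core $L\oplus C$ [CNPY], and hence induces an automorphism of $L$.

If $L$ is not fgc, then $L=\mathfrak{sl}_\ell(Q)$, $\ell\ge2$, with its standard gradings, where $Q$ is a non-commutative quantum torus with centre $R$ ([Nhr], [CNP]). The form is a multiple of the constant term of $\operatorname{tr}(xy)$.

If $L$ is fgc, then $\Lambda/\Xi$ is finite and $L$ is a multiloop algebra [ABFP]:
$$L=\bigoplus_\lambda\mathfrak g^{\bar\lambda}\otimes t^\lambda\subset\mathfrak g\otimes S,\qquad S=k[\Lambda],$$
for a $\Lambda/\Xi$-grading of a simple Lie algebra $\mathfrak g$. Thus $L\otimes_RS=\mathfrak g\otimes S$ and $R\mathcal D=\operatorname{Der}_k(R)$. Also $(x|y)=\varepsilon\kappa(x,y)$, where $\kappa$ is a multiple of the $R$-valued Killing form and $\varepsilon$ is the constant term. Note that $\varepsilon(dr)=0$ for $d\in D$ and $r\in R$.

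In the fgc case let $\mathfrak G$ be the adjoint $R$-group with Lie algebra $L$. Let $\mathfrak l$ be the centralizer of $\mathfrak h$ in $\mathfrak g$, and put
$$\mathfrak m=[\mathfrak l,\mathfrak l],\qquad \mathcal M=[L_0,L_0]=\bigoplus\mathfrak m^{\bar\lambda}\otimes t^\lambda .$$
Since $\mathfrak l^{\bar0}=\mathfrak h$ is central in $\mathfrak l$, we have $\mathfrak m^{\bar 0}=0$. Recall that the $R$-linear derivations of an $R$-form of a semisimple Lie algebra are inner.

Besides standard facts on reductive group schemes [SGA3], we use the following results.

* **(A)** [Stv] Let $\mathfrak H$ be a reductive group over a Laurent polynomial $k$-algebra, all of whose non-trivial semisimple normal subgroups contain $\mathbb G_m$. Then every generically trivial $\mathfrak H$-torsor is trivial.
* **(B)** [Alls] For $L$ fgc, the maximal split tori of the generic fibre of $\mathfrak G$ have dimension $\dim\mathfrak h$.
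* **(C)** [CGP], [GP2] For $L$ fgc, two MADs of $L$ whose centralizers in $\mathfrak G$ contain maximal tori are conjugate under $\mathfrak G(R)$.
* **(D)** [ABP] An anisotropic multiloop algebra of nullity two, based on a simple Lie algebra, is isomorphic to $\mathfrak{sl}_1(Q)=[Q,Q]$. Here $Q=k\langle s^{\pm1},t^{\pm1}\rangle/(ts-qst)$ for a root of unity $q\neq1$.
* **(E)** [Pzl] Every AD of $\mathfrak g\otimes S$ is carried into $\mathfrak g\otimes1$ by an $S$-linear automorphism.

*Until Lemma 10 we assume that $L$ is fgc.*

**Lemma 4.** *The diagonalizable derivations of $R$ are the elements of $\mathcal D$. If $M$ is an AD of $E$, its projection to $D$ lies in $D^0$, and $M\cap C\subset C^0$.*

*Proof.* A diagonalizable derivation grades the domain $R$ by the torsion free group $(k,+)$. Units are then homogeneous, so each $t^\mu$ is an eigenvector. This proves the first claim.

An element of $M$ induces a diagonalizable derivation $\delta=\operatorname{ad}l+d$ of $L$. Choose $y\neq0$ with $\delta y=\lambda y$. Then $\delta(ry)=(dr+\lambda r)y$. As $Ry\simeq R$, the derivation $d$ is diagonalizable on $R$. Hence $d\in D\cap\mathcal D=D^0$.

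Finally, $(\operatorname{ad}c)^2=0$ for $c\in C$. An element of $M\cap C$ is therefore central in $E$. It commutes with $D^0$, so it lies in $C^0$. $\square$

**Lemma 5.** (i) *No non-zero homogeneous element of $\mathfrak l$ is nilpotent in $\mathfrak g$.*

(ii) *Let $\delta=\operatorname{ad}l+\theta$ with $l\in L_0$ and $\theta\in\mathcal D$. If $\delta$ is diagonalizable on $L$, then $l\in\mathfrak h$. If $l\in\mathcal M$ and $\delta$ is diagonalizable on $\mathcal M$, then $l=0$.*

*Proof.* (i) Such an element would lie in $\mathfrak m$. By the graded Jacobson–Morozov theorem it would belong to an $\mathfrak{sl}_2$-triple with semisimple element in $\mathfrak m^{\bar0}=0$.

(ii) Suppose that $l$ has a component of non-zero degree. Order the group $\Lambda$ so that the top component $e\otimes t^\lambda$ of $l$ has $\lambda>0$. If $y$ has degree $\nu$, the component of $\delta^jy$ in degree $\nu+j\lambda$ is $\operatorname{ad}(e\otimes t^\lambda)^jy$. This vanishes for large $j$, because $\delta$ is locally finite. So $\operatorname{ad}e$ is nilpotent on $\mathfrak g$ in the first case, and on $\mathfrak m\ni e$ in the second. Either contradicts (i). Thus $l$ has degree zero. $\square$

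**Lemma 6.** *A finite dimensional AD $M\subset\mathfrak h\oplus C\oplus D^0$ is conjugate into $H$.*

*Proof.* Write $m\in M$ as $m_0+\sum_{\mu\ne0}c_\mu(m)$, with $m_0\in H$ and $c_\mu(m)\in C^\mu$. Let $\mu(m)$ be the scalar by which $m_0$ acts on $C^\mu$. Commutativity gives $\mu(m)c_\mu(m')=\mu(m')c_\mu(m)$.

If $\mu$ does not vanish on $M$, then $c_\mu(m)=\mu(m)z$ for some $z\in C^\mu$, and $\exp\operatorname{ad}z$ removes this component. After finitely many such steps, $c=m-m_0$ commutes with $m_0$ for every $m$. Then $\operatorname{ad}c$ is both diagonalizable and nilpotent, hence zero. Since $c$ has no component in $C^0$, we get $c=0$. $\square$

The next result allows us to pass from $L$ to $E$.

**Proposition 7.** *Let $\varphi\in\operatorname{Aut}_R(L)$. Conjugation by $\varphi$ preserves $L\rtimes D$, and this automorphism of $E/C$ lifts to $E$.*

*Proof.* For $d\in R\mathcal D$, the derivation $\varphi d\varphi^{-1}-d$ is $R$-linear. It therefore equals $\operatorname{ad}a(d)$ for a unique $a(d)\in L$, which gives the first claim. The map $a$ is $R$-linear and satisfies
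$$a([d,d'])=d\,a(d')-d'a(d)+[a(d),a(d')].\tag{7.1}$$

*Step 1: The 3-form $\eta(d_1,d_2,d_3)=\kappa([a(d_1),a(d_2)],a(d_3))$ on $\operatorname{Spec}R$ is exact.*

View $\varphi$ as a morphism $\operatorname{Spec}S\to\operatorname{Aut}(\mathfrak g)$. Then $a$ is the pull-back of a Maurer–Cartan form, up to sign. So $\eta$ is, up to a scalar, the pull-back of the bi-invariant Cartan 3-form. In particular it is closed. The de Rham cohomology of a torus is given by its invariant forms, so it suffices to show that $\varepsilon\eta$ vanishes on $\mathcal D^3$.

The Cartan form is exact on the big cell. Indeed, that cell is the product of an affine space and a maximal torus, and the form vanishes on the torus. Some translate of the big cell meets the image of $\varphi$. Hence $\eta$ is the differential of a rational 2-form on $\operatorname{Spec}S$. Expansion in iterated Laurent series extends $\varepsilon$ to the fraction field of $S$, in such a way that $\varepsilon\circ\theta=0$ for $\theta\in\mathcal D$. As $\mathcal D$ is abelian, $\varepsilon\eta$ vanishes on $\mathcal D^3$.

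*Step 2: The lift.*

Choose a 2-form $\beta_0$ on $\operatorname{Spec}R$ with differential $\eta/2$, and let $\beta=\varepsilon\beta_0$ on $D\times D$. Write $a_i=a(d_i)$. Since $\varepsilon\circ d=0$ for $d\in D$,
$$\sum_{\rm cyc}\beta(d_3,[d_1,d_2])=\tfrac12([a_1,a_2]\,|\,a_3).\tag{7.2}$$
Define $\psi:E\to E$ by $\psi(c)=c$ and
$$\psi(l)=\varphi l-(\varphi l\,|\,a(\cdot)),\qquad \psi(d)=d+a(d)-\tfrac12(a(d)\,|\,a(\cdot))+\beta(d,\cdot).$$
Each functional in these formulas is the constant term of an $R$-linear map, so it belongs to $C$. Substitution shows that $\psi$ is a bijective isometry. It induces conjugation by $\varphi$ on $E/C$.

Consider the alternating form
$$\Theta(x,y,z)=([\psi x,\psi y]\,|\,\psi z)-([x,y]\,|\,z)=([\psi x,\psi y]-\psi[x,y]\,|\,\psi z).$$
Since $[\psi x,\psi y]-\psi[x,y]\in C$, the form $\Theta$ vanishes when one argument lies in $L\oplus C$. On $D$ we find
$$\Theta(d_1,d_2,d_3)=([a_1,a_2]|a_3)+\sum_{\rm cyc}\Big((d_1a_2|a_3)-\tfrac12(a_3|a([d_1,d_2]))+\beta(d_3,[d_1,d_2])\Big).$$
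By (7.1) and the skew symmetry of the $d_i$,
$$\sum_{\rm cyc}(a_3|a([d_1,d_2]))=2\sum_{\rm cyc}(d_1a_2|a_3)+3([a_1,a_2]|a_3).$$
Together with (7.2) this gives $\Theta=0$. By non-degeneracy, $\psi$ is an automorphism. $\square$

**Corollary.** *Let $M$ be a finite dimensional AD of $E$, with image $\mathfrak d$ in $L\rtimes D$. If $\varphi\mathfrak d\varphi^{-1}$ stabilizes $L_0$ for some $\varphi\in\operatorname{Aut}_R(L)$, then $M$ is conjugate into $H$.*

*Proof.* By Proposition 7 we may assume $\varphi=1$. By Lemma 4, an element of $\mathfrak d$ is $\operatorname{ad}l+\theta$ with $\theta\in D^0$. Then $[l,\mathfrak h]\subset L_0$, so $l\in L_0$. Now apply Lemmas 5 and 6. $\square$

**8 The slice attached to an AD.**

Let $M$ and $\mathfrak d$ be as in the Corollary. The weights of $\mathfrak d$ on $L$ and $R$ generate a subgroup $X\subset\mathfrak d^*$, which grades both. It is free of finite rank, since $L$ is a finite $R$-module. Let $w(\mu)\in X$ be the weight of $t^\mu$, and write $\Xi=\Xi'\oplus\ker w$. Put
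$$I=(t^\mu-1:\mu\in\Xi'),\qquad \bar R=R/I=k[\ker w].$$

If $V$ is an $X$-graded $R$-module, then $\bar V=V/IV$ is graded by $X/w(\Xi')$. As $w$ is injective on $\Xi'$, each homogeneous component of $V$ maps bijectively onto the corresponding component of $\bar V$. Also $V\simeq\bar V\otimes_{\bar R}R$ as $R$-modules. So graded submodules of $V$ and of $\bar V$ correspond, and ranks are preserved.

In particular, $\bar L$ is an $\bar R$-form of $\mathfrak g$. The diagonalizable group $N$ with character group $X/w(\Xi')$ acts on it by $\bar R$-linear automorphisms.

*Proof of Theorem 1(i).* Let $M$ be an AD, and let $\mathfrak a$ be the image of $M\cap(L\oplus C)$ in $L$. A subspace of $\mathfrak a$ of dimension $r$ grades $L$ by a free abelian group of rank at least $r$. It thus yields a split torus of $\mathfrak G$ of that rank. By (B), $\dim\mathfrak a\le\dim\mathfrak h$. Lemma 4 now gives $\dim M\le\dim H$.

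Suppose equality holds. Then $\mathfrak a$ is a MAD of $L$, and $M$ maps onto $D^0$. Hence $w$ is injective and $\bar R=k$. The centralizer in $\bar L$ of the image of $\mathfrak a$ is reductive and $N$-stable. By the Borel–Mostow theorem [BM], it has an $N$-stable Cartan subalgebra.

Let $\mathfrak t\subset L$ be the corresponding graded submodule. It is an abelian direct summand of $L$ commuting with $\mathfrak a$. The torus $\operatorname{Spec}k[X]$ preserves $\mathfrak t$ and is transitive on the closed points of $\operatorname{Spec}R$. So all fibres of $\mathfrak t$ are Cartan subalgebras, and $\mathfrak t$ is the Lie algebra of a maximal torus centralizing $\mathfrak a$.

This applies also to $H$ and $\mathfrak h$. By (C), $\varphi(\mathfrak a)=\mathfrak h$ for some $\varphi\in\mathfrak G(R)$. Then $\varphi\mathfrak d\varphi^{-1}$ kills $\mathfrak h$, so it stabilizes $L_0$. The Corollary completes the proof. $\square$

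**Proposition 9.** *Assume that $L_0$ is abelian, and let $\mathfrak d$ be as in 8. There is $y\in L$, killed by $\mathfrak d$, such that $\operatorname{ad}y$ is diagonalizable with integer eigenvalues and has kernel of $R$-rank equal to $\operatorname{rank}\mathfrak g$.*

*Proof.* Let $F$ be the fraction field of $\bar R$.

*Step 1: $\bar L_F$ has an $N$-stable Borel subalgebra.*

As $L_0$ is abelian, $\mathfrak b=\bigoplus_{\alpha\ge0}L_\alpha$ is solvable. Its $R$-rank $b$ is the dimension of a Borel subalgebra of $\mathfrak g$. Order the group $X$. For $V\subset L$, let $\operatorname{in}V$ be the span of the top homogeneous components $\operatorname{in}v$ of the elements $v\in V$.

Then $\operatorname{in}\mathfrak b$ is a graded $R$-submodule. It is a solvable subalgebra, because $[\operatorname{in}u,\operatorname{in}v]$ is either $0$ or $\operatorname{in}[u,v]$.

Its rank is at least $b$. To see this, choose a maximal $R$-independent family of homogeneous elements $e_i\in L$. It suffices to show that $\operatorname{rank}\operatorname{in}V\geq\operatorname{rank}V$ for submodules $V\subset\bigoplus Re_i$. Take $0\ne v\in V$, and an index $i$ such that the $i$-th coordinate of $\operatorname{in}v$ is non-zero. The elements of $V$ with zero $i$-th coordinate form a submodule $V'$ of rank $\operatorname{rank}V-1$. That coordinate also vanishes on $\operatorname{in}V'$, and the inequality follows by induction.

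By 8, $\operatorname{in}\mathfrak b$ gives an $N$-stable solvable subalgebra $\mathfrak b'\subset\bar L_F$ of dimension at least $b$. It is therefore a Borel subalgebra.

*Step 2: A regular cocharacter over $F$.*

Consider the element of $\mathfrak b'/[\mathfrak b',\mathfrak b']$ on which all simple roots take the value $1$. It is canonical, hence defined over $F$ and fixed by $N$. Lift it to an $N$-fixed element of $\mathfrak b'$. This lift is regular semisimple with integer eigenvalues. It defines a cocharacter $\gamma$ of the adjoint group $\bar{\mathfrak G}_F$ of $\bar L_F$. This cocharacter is fixed by $N$, and its centralizer is a maximal torus.

*Step 3: A conjugate of $\gamma$ extends to $\bar R$.*

Since $N$ is linearly reductive, the identity component $\mathfrak Z$ of $\bar{\mathfrak G}^N$ is a reductive $\bar R$-group. The centralizer of $\gamma$ in $\mathfrak Z_F$ is a torus, so $\mathfrak Z_F$ is quasi-split.

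The adjoint group of $\mathfrak Z$ is the twist of its quasi-split inner form by a torsor under that form. This torsor is generically trivial, because $\mathfrak Z_F$ is quasi-split. By (A) it is trivial. So $\mathfrak Z$ has a maximal torus $\mathfrak T_1$ contained in a Borel subgroup.

The generic fibre of $\mathfrak T_1$ contains a maximal split torus of $\mathfrak Z_F$. After conjugating by $\mathfrak Z(F)$, we may assume that $\gamma$ takes values in $\mathfrak T_{1,F}$. Since $\bar R$ is normal, $\gamma$ extends to $\bar R$. Its derivative is an element of $\bar L$ of degree zero. The corresponding element $y\in L$ of $X$-degree zero has the required properties, by 8. $\square$

*Proof of Theorem 1(ii), (b) $\Rightarrow$ (a).* In $\mathfrak{sl}_\ell(Q)$, the elements $\operatorname{diag}(s,-s,0,\dots)$ and $\operatorname{diag}(t,-t,0,\dots)$ commute only if $s$ and $t$ do. So (b) implies that $L$ is fgc.

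Let $M$ be a MAD. It is finite dimensional by part (i). The element $y$ of Proposition 9 defines a cocharacter of $\mathfrak G$. Its centralizer is a maximal torus $\mathfrak T'$, and its associated parabolic subgroup is a Borel subgroup $\mathfrak B'$. Similarly, $L_0\subset\mathfrak b$ are the Lie algebras of a maximal torus and a Borel subgroup $\mathfrak T\subset\mathfrak B$.

The transporter from $(\mathfrak T',\mathfrak B')$ to $(\mathfrak T,\mathfrak B)$ is a $\mathfrak T$-torsor. The torus $\mathfrak T$ splits over $S$, and the Galois group permutes the simple roots, which form a basis of its characters. So $H^1(R,\mathfrak T)$ is a product of Picard groups of rings $k[\Lambda']$ with $\Xi\subset\Lambda'\subset\Lambda$. These groups vanish.

Hence some $\varphi\in\mathfrak G(R)$ maps the centralizer of $y$ onto $L_0$. Since $\mathfrak d$ stabilizes that centralizer, the Corollary conjugates $M$ into $H$. By maximality, $M$ is conjugate to $H$. $\square$

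We turn to the converse, and no longer assume that $L$ is fgc.

**Lemma 10.** *A non-commutative quantum torus $Q$ has a non-free right module $P$ with $P\oplus Q\simeq Q^2$.*

*Proof.* Choose two standard generators with $ts=qst$ and $q\neq1$. In $Q/((1+s)Q+(1+t)Q)$ we have $\bar1s=\bar1t=-\bar1$. Hence $\bar1=q\bar1$, and the quotient is zero. So the map $(u,v)\mapsto(1+s)u-(1+t)v$ from $Q^2$ to $Q$ is onto. Its kernel is isomorphic to
$$P=\{v\in Q:(1+t)v\in(1+s)Q\}.$$
A Laurent polynomial $f(s)$ lies in $P$ if and only if $f(-1)=f(-q)=0$. Thus $v_1=(1+s)(q+s)\in P$. Taking $u=(1+t)(q^{-1}+t)$ shows that
$$v_2=q^{-1}+t+q^{-1}(1+q^{-1}t)s\in P.$$

If $P$ is free, then $P=v_0Q$, as $Q$ is an Ore domain. The width of an element in a given variable (top degree minus bottom degree) is additive on products. Since $v_0$ divides $v_1$, we may take $v_0=f(s)$. Then $v_0$ has $s$-width at least $2$. It cannot divide $v_2$, which has $s$-width $1$. $\square$

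**Lemma 11.** *Let $\mathfrak a$ be an AD of $L$. Let $\hat L\supset L$ be a Lie algebra to which the invariant form, and the action of $D$ by skew derivations, extend. Suppose given linear maps $a:D\to\hat L$ and $x\mapsto z_x$ from $\mathfrak a$ to $\hat L$, such that:*

* *$a$ satisfies (7.1), and $dz_x=[z_x,a(d)]$;*
* *$z_x-x$ commutes with $L$, is orthogonal to $L$, and is killed by $D$;*
* *the functional $c_x=-(z_x\,|\,a(\cdot))$ belongs to $C$.*

*Then the elements $\tilde x=x+c_x$ form an AD of $E$.*

*Proof.* Let $d\in D$. Apply $d$ to the equations $[x,y]=\lambda y$. This shows that the component of $dx$ in $\ker\operatorname{ad}x$ is central in $L$, hence zero. So $dx=[x,l]$ for some $l\in L$. It follows that $\operatorname{ad}x$ is diagonalizable on $E/C$, and that
$$U=\{u\in E:[\tilde x,u]\in C\}$$
maps onto $D$.

Let $u,u'\in U$ have images $l+d$ and $l'+d'$ in $E/C$. Then $b=l-a(d)$ and $b'=l'-a(d')$ commute with $z_x$. Put $\nabla=d+\operatorname{ad}a(d)$ and $\nabla'=d'+\operatorname{ad}a(d')$. These operators are skew and kill $z_x$. By (7.1),
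$$([\tilde x,u]\,|\,u')=(z_x\,|\,[l,l']+dl'-d'l-a([d,d']))=(z_x\,|\,\nabla b'-\nabla'b+[b,b'])=0 .$$
Since $U$ maps onto $D$, we conclude that $[\tilde x,U]=0$.

An eigenvector in $E/C$ with non-zero eigenvalue lifts to one in $E$, because $[\tilde x,C]=0$. So $\operatorname{ad}\tilde x$ is diagonalizable. Finally $\tilde y\in U$ for $y\in\mathfrak a$, so the lifts commute. $\square$

**Proposition 12.** *Assume that $L_0$ is not abelian. Then $L$ has an AD $\mathfrak a$ of dimension $\dim\mathfrak h$ to which Lemma 11 applies, and which no $k$-automorphism of $L$ maps onto $\mathfrak h$.*

*Proof when $L$ is not fgc.* Here $L=\mathfrak{sl}_\ell(Q)$. By Lemma 10, $Q^\ell=P\oplus Q\oplus\dots\oplus Q$. Let $e_1,\dots,e_\ell$ be the projections, and put
$$\mathfrak a=\Big\{\sum c_ie_i:c_i\in k,\ \sum c_i=0\Big\}.$$
Stable freeness gives $\operatorname{tr}e_i\equiv1$ modulo $[Q,Q]$. So $\mathfrak a$ is an AD of $L$.

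Take $\hat L=\mathfrak{gl}_{\ell+1}(Q)$ and $z_x=\operatorname{diag}(x,c_1)$. Since $P\oplus Q$ is free, there is $g\in GL_{\ell+1}(Q)$ such that all $g^{-1}z_xg$ have entries in $k$. Lemma 11 applies with $a(d)=-(dg)g^{-1}$.

Suppose that an automorphism maps $\mathfrak a$ onto $\mathfrak h$. Then the root $c_1-c_2$ has an $\mathfrak{sl}_2$-triple $(u,[u,v],v)$ with $u=e_1ue_2$, $v=e_2ve_1$ and $[u,v]\in\mathfrak a$. Thus $uv=ce_1$ and $vu=c'e_2$, with $c+c'=2$. Computing $uvu$ in two ways gives $c=c'=1$. Hence $P\simeq Q$, a contradiction.

*Proof when $L$ is fgc.* Lemma 11 applies to every AD $\mathfrak a$ of $L$. Indeed, by (E) we have $\mathfrak a\subset\varphi(\mathfrak g\otimes1)$ for an $S$-automorphism $\varphi$ of $\hat L=\mathfrak g\otimes S$. Take $z_x=x$, and define $a$ as in Proposition 7. It remains to construct $\mathfrak a$.

*Step 1: A quantum torus inside $L_0$.*

Choose non-commuting homogeneous elements of $\mathcal M$. Let $\Lambda_2$ be the smallest direct summand of $\Lambda$ containing their degrees. The sum $\mathfrak m_2$ of the $\mathfrak m^{\bar\nu}$ with $\nu\in\Lambda_2$ is the fixed algebra of a finite group of automorphisms of $\mathfrak m$. It is therefore reductive, and it is not abelian.

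Let $\mathfrak s$ be a minimal graded ideal of $[\mathfrak m_2,\mathfrak m_2]$. Then $\mathfrak s^{\bar0}=0$. A finite order automorphism of a semisimple Lie algebra has non-zero fixed points, so $\Lambda_2$ has rank exactly two. Put
$$R_2=k[\Lambda_2\cap\Xi],\qquad\mathcal S=\bigoplus_{\nu\in\Lambda_2}\mathfrak s^{\bar\nu}\otimes t^\nu .$$
Then $\mathcal S$ is a perfect ideal of $\mathcal M_2=\bigoplus_{\nu\in\Lambda_2}\mathcal M^\nu$.

The algebra $\mathcal S$ is graded simple and finite over $R_2$. Hence it is a multiloop algebra of nullity two based on a simple Lie algebra [ABFP]. It has no non-zero ad-nilpotent element, since the top component of one would contradict Lemma 5(i). By (D), $\mathcal S\simeq\mathfrak{sl}_1(Q)$. The centre $R_1=k[\Xi_1]$ of $Q$ is the centroid of $\mathcal S$, and is finite étale over $R_2$.

*Step 2: Twisting.*

The simply connected $R_2$-group with Lie algebra $\mathcal S$ is $\mathfrak S=\operatorname{Res}_{R_1/R_2}\mathbf{SL}_1(Q)$. The adjoint action of $\mathcal S$ on $L$ integrates to $\mathfrak S$, by descent from $\mathfrak s\subset\mathfrak g$. This action is $R$-linear, fixes $\mathfrak h$, and preserves the $\Lambda/\Lambda_2$-grading.

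Take $P$ as in Lemma 10. Since $\operatorname{Pic}R_1=0$, its $\mathbf{GL}_1(Q)$-torsor reduces to $\mathbf{SL}_1(Q)$. We obtain an $\mathfrak S$-torsor. It is generically trivial, because the fraction field $K_1$ of $R_1$ is a $C_2$ field, over which reduced norms are onto.

Denote twists by this torsor with a prime. Then $\mathcal S'=\mathfrak{sl}_1(Q')$, where $Q'=\operatorname{End}_Q(P)$. The algebra $L'$ contains $\mathfrak h$ as an AD, whose centralizer has derived algebra $\mathcal M'$. Since $\mathfrak G$ is absolutely simple and isotropic, (A) gives $L'\simeq L$. Let $\mathfrak a$ be the image of $\mathfrak h\subset L'$ under such an isomorphism.

*Step 3: If an automorphism maps $\mathfrak a$ onto $\mathfrak h$, then $Q'$ is graded.*

Under this assumption $\mathcal M'\simeq\mathcal M$, by an isomorphism which is semilinear for an automorphism of $R$. That automorphism normalizes $\mathcal D$, by Lemma 4.

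By Lemma 5(ii), each $\theta\in\mathcal D\subset\operatorname{Der}(R)$ has exactly one lift to a diagonalizable derivation of $\mathcal M$. These lifts commute and depend linearly on $\theta$. So the same holds for $\mathcal M'$. Call its lifts $\theta'$.

If $\theta$ vanishes on $\Lambda_2$, uniqueness shows that $\theta'$ comes from the $\Lambda/\Lambda_2$-grading of $\mathcal M'$. The common kernel of these particular lifts is $\mathcal M_2'$. Hence all the $\theta'$ preserve $\mathcal M_2'$, and therefore also its perfect ideal $\mathcal S'$. As in Lemma 4, they induce degree derivations on the centroid $R_1$. All degree derivations of $R_1$ occur, since this is so on $R_2$.

A derivation of $R_1$ extends to the Azumaya algebra $Q'$, and $R_1$-linear derivations of $\mathcal S'$ are inner. So the $\theta'$ act on $Q'=R_1\oplus\mathcal S'$ as commuting diagonalizable derivations of the associative algebra. They define a grading of $Q'$ which extends that of $R_1$. As $Q'$ is a domain and is finite over $R_1$, the degrees lie in $\Xi_1\otimes\mathbb Q$.

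*Step 4: The contradiction.*

Order $\Xi_1\otimes\mathbb Q$. Lowest degree defines valuations on the division algebras $Q\otimes K_1$ and $Q'\otimes K_1$. They agree on $K_1$, and their associated graded $R_1$-algebras are $Q$ and $Q'$.

The two division algebras are $K_1$-isomorphic. A valuation of the centre has at most one extension to a finite dimensional division algebra, the extension being computed by the reduced norm. Hence $Q'\simeq Q$ as $R_1$-algebras.

Now $P$ is a module over $Q\otimes_{R_1}Q^{\rm op}=\operatorname{End}_{R_1}(Q)$. Comparing ranks, $P\simeq Q\otimes J$ for an invertible $R_1$-module $J$. Since $\operatorname{Pic}R_1=0$, the module $P$ is free, contrary to Lemma 10. $\square$

*End of the proof of Theorem 1.* Suppose that $L_0$ is not abelian. Take $\mathfrak a$ from Proposition 12, and lift it to an AD $\tilde{\mathfrak a}\subset L\oplus C$ by Lemma 11. By Zorn's lemma, $\tilde{\mathfrak a}$ lies in a MAD $M$ of $E$.

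An automorphism of $E$ mapping $M$ to $H$ would map $\tilde{\mathfrak a}$ into $H\cap(L\oplus C)=\mathfrak h\oplus C^0$. The induced automorphism of $L$ would then map $\mathfrak a$ onto $\mathfrak h$, which is impossible. Since $H$ is self-centralizing, it is a MAD. Thus (a) fails. $\square$

**13 An example of type $E_8$.**

Let $\mathfrak g$ be of type $E_8$. Grade it by means of the subgroup $(\mathbb Z/2)^3\subset G_2\subset E_8$ which grades the octonions. The resulting multiloop algebra $L$ is a Lie torus of nullity three with root system $F_4$.

Here $\mathfrak m=\mathfrak{so}_8$, and its seven non-zero homogeneous components are Cartan subalgebras. In Step 1 above we may take $\mathfrak m_2=\mathfrak{so}_4\oplus\mathfrak{so}_4$. This is a sum of four copies of $\mathfrak{sl}_2$, each graded by the Pauli matrices. Thus $Q$ is the quaternion torus $ts=-st$.

Every EALA with this centreless core has a MAD which is not conjugate to $H$. By Theorem 1(i), each such MAD has dimension less than $\dim H$. By contrast, all MADs are conjugate in every EALA with centreless core $\mathfrak g\otimes k[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]$.
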